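\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{A Short Proof of Morita Invariance for\\ Quantized Dirac Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tang and Weinstein that the
quantization of a constant Dirac structure on a torus is well defined and
$O(n,n|\Z)$-invariant up to Morita equivalence. This includes the theorem of
Rieffel, Schwarz and Li on quantum tori. One formula places the two lattices
involved in a self-dual abelian group, each as the annihilator of the other.
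We use neither generators of $O(n,n|\Z)$ nor a normal form for its elements,
and the analysis reduces to the classical imprimitivity theorem.
\end{abstract}

\section{Introduction}

A constant Poisson structure $\Pi$ on a torus has as its quantization the
universal $C^*$-algebra $\A_\Pi$ on unitaries $u_r$, indexed by a basis of
the character lattice, with relations
\[
u_ru_s=\e(-\Pi(r,s))\,u_su_r, \qquad \e(t)=e^{2\pi it}.
\]
Different Poisson structures often give (strongly) Morita equivalent
algebras, a relation which we write as $\sim$. Rieffel \cite{ri:irrational}
determined when this happens in dimension two. In dimension $n$, Rieffel and
Schwarz \cite{ri-sc} proved that $\A_\Pi\sim\A_{g\cdot\Pi}$ for generic
$\Pi$, where $g\in SO(n,n|\Z)$ acts by fractional linear transformations. Li
\cite{li} removed the genericity assumption. Tang and Weinstein \cite{ta-we}
extended the statement to Dirac structures, on which the action of all of
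$O(n,n|\Z)$ is everywhere defined. We first recall their construction.

Let $V=\R^n\oplus\R^{n*}$ and $\Lambda=\Z^n\oplus\Z^{n*}$, with the symmetric
form
\[
\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X).
\]
The group $O(n,n|\Z)$ consists of the isometries of $V$ preserving $\Lambda$.
A constant \textbf{Dirac structure} \cite{co} on $\T^n=\R^n/\Z^n$ is an
$n$-dimensional isotropic subspace $\Gamma\subset V$. An example is the graph
$\Gamma_\Pi=\{\Pi\xi+\xi\}$ of a Poisson structure. Put $C=\Gamma\cap\R^n$.
The projection of $\Gamma$ to $\R^{n*}$ lies in the annihilator $C^\circ$ by
isotropy, and equals it by dimension. Hence
\[
\Pi_\Gamma(\xi,\eta)=\eta(X)\qquad(X+\xi\in\Gamma,\ \eta\in C^\circ)
\]
is a skew form on $C^\circ$, that is, a bivector on $\R^n/C$.\footnote{The
other sign convention replaces all the algebras below by their opposites,
which does not affect the results.}

Choose a complement $E$ to $C$ in $\R^n$ which is spanned by integer vectors.
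Its image in $\T^n$ is a subtorus $M$, called a \textbf{transversal}, and
$E\cong\R^n/C$ gives $M$ a Poisson structure $\Pi_{\Gamma,M}$. The
translations along $C$ which preserve $M$ form the lattice $C\cap(E+\Z^n)$,
and one sets
\[
\A_{\Gamma,M}=\A_{\Pi_{\Gamma,M}}\rtimes\bigl(C\cap(E+\Z^n)\bigr).
\]
The \textbf{quantization} of $\Gamma$ is the Morita equivalence class of this
algebra. Theorems 3.5 and 4.1 of \cite{ta-we} say that it does not depend on
$M$, and that it is constant on $O(n,n|\Z)$-orbits. We prove both statements
at once in Theorem \ref{thm-main}.

There are two earlier routes to this result. The proof in \cite{ta-we} checks
invariance on generators of $O(n,n|\Z)$, which come by way of \cite{ri-sc}
from the structure theory in \cite{ha-om}. It also needs a quantized groupoid
equivalence theorem, whose analytic details are deferred to another paper.
Alternatively, as noted in \cite{ta-we}, one can start from Li's theorem. Li
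puts $g$ into a special block form and brings an associated integer matrix
into normal form. From these data he builds a group of the form
$K\times\widehat K$, embeds $\Z^n$ in it, and computes the annihilator. He
then applies Rieffel's theory of Heisenberg modules \cite{ri:projective}, and
finally compares the resulting transformation with $g$.

Our proof is closest to Li's. Like his, it rests on Rieffel's idea of pairing
a lattice with its annihilator. The new point is that the ambient group can be
written down directly. We keep $\Gamma$ fixed and let $g$ move a rational
isotropic complement to it. For any two such complements, the group is a
subquotient of $V\times V$ with the bicharacter \eqref{eq-rho}, and the two
lattices are the images of $\Lambda\times0$ and $0\times\Lambda$. This
replaces all of the matrix calculations. Nor do we have to split the group as
$K\times\widehat K$, since the duality we need follows in a few lines from the
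imprimitivity theorem. No result of \cite{li}, \cite{ri:projective},
\cite{ri-sc} or \cite{ta-we} is assumed.

\section{Linear algebra of Dirac complements}

Fix a Dirac structure $\Gamma$. We will use two evident properties of
$\Lambda$: it is its own dual lattice, and $\langle\lambda,\lambda\rangle$ is
even for all $\lambda\in\Lambda$.

Bicharacters are continuous and take values in $U(1)$. A bicharacter $\rho$ of
a locally compact abelian group $H$ is \textbf{alternating} if $\rho(h,h)=1$
for all $h$; then $\rho(k,h)=\overline{\rho(h,k)}$. It is \textbf{symplectic}
if, in addition, $h\mapsto\rho(h,\cdot)$ is an isomorphism of topological
groups from $H$ to its dual $\widehat H$. For a subgroup $D$, we write
$D^\perp=\{h:\rho(h,D)=1\}$.

\begin{defi}
A \textbf{rational Dirac complement} to $\Gamma$ is a Dirac structure $L$
which is spanned by $L_\Z=L\cap\Lambda$ and satisfies $V=L\oplus\Gamma$.
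\end{defi}

Given such an $L$, let $P$ be the projection onto $L$ along $\Gamma$, and put
\[
\omega(x,y)=\langle Px,y\rangle .
\]
This vanishes if $x\in\Gamma$ or $y\in L$. Expanding
$\langle x-Px,y-Py\rangle=0$ gives
\begin{equation}
\label{eq-sym}
\omega(x,y)+\omega(y,x)=\langle x,y\rangle .
\end{equation}
In particular $\omega(\lambda,\lambda)\in\Z$ for $\lambda\in\Lambda$. Thus
$\e(\omega)$ is an alternating bicharacter of $\Lambda$, and it descends to an
alternating bicharacter $\rho_L$ of $\Lambda/L_\Z\cong\Z^n$.

\begin{lem}
\label{lem-dual}
The map $x\mapsto\e(\omega(x,\cdot))$ identifies the torus $V/(\Gamma+L_\Z)$
with the dual group of $\Lambda/L_\Z$.
\end{lem}

\begin{proof}
The form $\langle\,,\rangle$ makes $L$ the dual space of $V/L$. The lattice
dual to $\Lambda/L_\Z$ is $\{x\in L:\langle x,\Lambda\rangle\subseteq\Z\}=L_\Z$.
So the dual group is $L/L_\Z$, which $P$ identifies with $V/(\Gamma+L_\Z)$.
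\end{proof}

The following construction is the main step of the proof.

\begin{prop}
\label{prop-group}
Let $L$ and $L'$ be rational Dirac complements to $\Gamma$. There are a
compactly generated abelian Lie group $H$, a symplectic bicharacter $\rho$ of
$H$, and discrete subgroups $D$ and $D'=D^\perp$ such that
\[
(D,\rho)\cong(\Lambda/L_\Z,\rho_L),\qquad
(D',\bar\rho)\cong(\Lambda/L'_\Z,\rho_{L'}).
\]
\end{prop}

\begin{proof}
Let $\omega$ and $\omega'$ be the forms attached to $L$ and $L'$. On the group
\[
G=\{(x,x')\in V\times V: x+x'\in\Lambda\}\cong V\times\Lambda
\]
define
\begin{equation}
\label{eq-rho}
\rho\bigl((x,x'),(y,y')\bigr)
=\e\bigl(\omega(x,y)+\langle x,y'\rangle+\omega'(y',x')\bigr).
\end{equation}
By \eqref{eq-sym}, the exponent on the diagonal is the integer
$\frac12\langle x+x',x+x'\rangle$, so $\rho$ is alternating. For
$\mu\in\Lambda$ we have
\begin{equation}
\label{eq-axes}
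\rho\bigl((x,x'),(\mu,0)\bigr)=\e(\omega(x,\mu)),\qquad
\rho\bigl((0,\mu),(x,x')\bigr)=\e(\omega'(x',\mu)).
\end{equation}
Hence $L_\Z\times L'_\Z$ pairs trivially with $G$. So does $(\gamma,-\gamma)$
for $\gamma\in\Gamma$, because $\omega(\gamma,y)=0$ and, by \eqref{eq-sym},
$\omega'(y',\gamma)=\langle\gamma,y'\rangle$. Therefore $\rho$ descends to
\[
H=G/N,\qquad
N=\{(\ell+\gamma,\ \ell'-\gamma):\ell\in L_\Z,\ \ell'\in L'_\Z,\
\gamma\in\Gamma\}.
\]
The subgroup $N$ is closed, since the linear map which parametrizes it is
injective on $L\times L'\times\Gamma$.

Let $D$ and $D'$ be the images in $H$ of $\Lambda\times0$ and
$0\times\Lambda$. An element of $N$ with a zero component has $\gamma=0$, so
$D\cong\Lambda/L_\Z$ and $D'\cong\Lambda/L'_\Z$. By \eqref{eq-axes}, these
isomorphisms carry $\rho$ to $\rho_L$ and $\bar\rho$ to $\rho_{L'}$.

The first projection $G\to V$ is a quotient map with kernel $0\times\Lambda$,
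and it takes $N$ onto $\Gamma+L_\Z$. Using the second projection in the same
way, we get
\[
H/D'\cong V/(\Gamma+L_\Z),\qquad H/D\cong V/(\Gamma+L'_\Z).
\]
In particular, the countable subgroups $D$ and $D'$ are closed, hence
discrete. By \eqref{eq-axes} and Lemma \ref{lem-dual}, the pairing $\rho$
identifies $H/D'$ with $\widehat D$ and $H/D$ with $\widehat{D'}$. Dualizing
the second statement, we see that $h\mapsto\rho(h,\cdot)$ induces bijections
\[
H/D'\to\widehat D,\qquad D'\to\widehat{H/D}.
\]
The first gives $D^\perp=D'$. Since $\widehat{H/D}$ is the kernel of the
restriction map $\widehat H\to\widehat D$, the two together show that
$H\to\widehat H$ is bijective. It is continuous, and so a homeomorphism by the
open mapping theorem.
\end{proof}

\section{Quantization and change of complement}

Let $\rho$ be an alternating bicharacter of a free abelian group $D$ with
basis $d_1,\dots,d_n$. We write $\A(D,\rho)$ for the universal $C^*$-algebra
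on unitaries $u_1,\dots,u_n$ with $u_iu_j=\rho(d_i,d_j)u_ju_i$. Its
isomorphism class does not depend on the basis, since a change of basis
replaces the $u_i$ by monomials in them. For a rational Dirac complement $L$
to $\Gamma$, put
\[
\A(\Gamma,L)=\A(\Lambda/L_\Z,\rho_L).
\]
The algebras $\A_{\Gamma,M}$ are all of this kind. This is an invariant form
of \cite[Proposition 3.3]{ta-we}, an observation credited there to Rieffel.

\begin{prop}
\label{prop-quant}
If $M$ is a transversal with tangent space $E$, then $L_M=E\oplus E^\circ$ is
a rational Dirac complement to $\Gamma$, and
$\A_{\Gamma,M}\cong\A(\Gamma,L_M)$.
\end{prop}

\begin{proof}
The space $L_M$ is isotropic, $n$-dimensional and spanned by integer vectors.
If $X+\xi\in\Gamma\cap L_M$, then $\xi$ kills both $C$ and $E$, so $\xi=0$ and
$X\in C\cap E=0$. This proves the first claim.

Let $\pi:\R^n\to E$ be the projection along $C$. We have
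\[
\Lambda/(L_M)_\Z=\Z^n/(E\cap\Z^n)\ \oplus\ \Z^{n*}/(E^\circ\cap\Z^{n*}).
\]
The second summand is the character lattice of $M$. The map
$m\mapsto m-\pi m$ identifies the first with $C\cap(E+\Z^n)$, and $m-\pi m$
translates $M$ by $-\pi m$. Thus $\A_{\Gamma,M}$ is universal on unitaries
$v_m$ and $u_r$, indexed by bases of the two summands, with
\[
v_mv_{m'}=v_{m'}v_m,\quad
v_mu_r=\e(r(\pi m))\,u_rv_m,\quad
u_ru_s=\e(-\Pi_\Gamma(r\pi,s\pi))\,u_su_r.
\]
Now $Pm=\pi m$, so $\omega(m,m')=0$ and $\omega(m,r)=r(\pi m)$. Since
$r\pi\in C^\circ$, there is an $X$ with $X+r\pi\in\Gamma$, and after
subtracting an element of $C$ we may take $X\in E$. Then $Pr=(r-r\pi)-X$, so
$\omega(r,s)=-s(X)=-\Pi_\Gamma(r\pi,s\pi)$. The relations above are therefore
those of $\A(\Gamma,L_M)$.
\end{proof}

We come to the analysis. Let $\sigma$ be a bicharacter of a second countable,
locally compact abelian group $H$. A $\sigma$-representation of $H$ is a
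strongly continuous family of unitaries with $W_hW_k=\sigma(h,k)W_{h+k}$, and
the twisted group algebra $C^*(H,\sigma)$ is universal for these. For a closed
subgroup $D$, the twisted crossed product $C_0(H/D)\rtimes_\sigma H$ is
universal for a $\sigma$-representation $W$ together with a nondegenerate
representation of $C_0(H/D)$ such that $W_hfW_h^*=f(\cdot-h)$. The
imprimitivity theorem of Mackey, Rieffel and Green \cite[Theorem 17]{gr} gives
\begin{equation}
\label{eq-green}
C^*(D,\sigma)\sim C_0(H/D)\rtimes_\sigma H .
\end{equation}
(This is also the untwisted theorem \cite[Theorem 4.22]{wi} for the central
extensions of $H$ and $D$ defined by $\sigma$, cut down to the direct summands
on which the central circle acts by its identity character.)

For $H=K\times\widehat K$ with its Heisenberg cocycle, the next lemma is due
to Rieffel \cite[Theorem 2.15]{ri:projective}. The second half of the proof
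recovers the Stone--von Neumann theorem in the form found in \cite{ba-kl}.
Echterhoff and Schneider \cite{ec-sc} combine that theorem with imprimitivity
in a similar way.

\begin{lem}
\label{lem-duality}
If $\rho(h,k)=\sigma(h,k)\overline{\sigma(k,h)}$ is symplectic, then
$C^*(D,\sigma)\sim C^*(D^\perp,\bar\sigma)$ for every closed subgroup $D$.
\end{lem}

\begin{proof}
The characters of $H/D$ are the functions $\rho(d,\cdot)$ with $d\in D^\perp$.
By Fourier transform, a representation of $C_0(H/D)$ is therefore a unitary
representation $Z$ of $D^\perp$, and the covariance condition becomes
$W_hZ_dW_h^*=\rho(h,d)Z_d$. The operators $W_d$ obey the same relation, so
covariance says exactly that
\[
Y_d=Z_dW_d^*
\]
commutes with every $W_h$. In that case
$Z_dZ_{d'}=\sigma(d,d')Y_dY_{d'}W_{d+d'}$, so $Z$ is a representation if and
only if $Y$ is a $\bar\sigma$-representation. The substitution
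$Z_dW_h=\sigma(d,h)Y_dW_{d+h}$, which is a shear and a phase on
$L^1(D^\perp\times H)$, thus identifies the crossed product with a maximal
tensor product. Now \eqref{eq-green} reads
\begin{equation}
\label{eq-tensor}
C^*(D,\sigma)\sim C^*(D^\perp,\bar\sigma)\otimes C^*(H,\sigma).
\end{equation}

It remains to see that $C^*(H,\sigma)$ is the algebra of compact operators on
some Hilbert space. By \eqref{eq-tensor} with $D=0$, this is true of
$C^*(H,\bar\sigma)\otimes C^*(H,\sigma)$. Choose irreducible representations
$\pi_1$ and $\pi_2$ of the two factors. Then $\pi_1\otimes\pi_2$ is
irreducible, hence faithful with compact values. For $a,b\neq0$ the operator
$\pi_1(a)\otimes\pi_2(b)$ is nonzero and compact, and so is $\pi_2(b)$. Thus
$\pi_2$ is faithful, and its image is an irreducible $C^*$-algebra of compact
operators, which must contain all of them.
\end{proof}

\begin{thm}
\label{thm-complement}
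If $L$ and $L'$ are rational Dirac complements to $\Gamma$, then
$\A(\Gamma,L)\sim\A(\Gamma,L')$.
\end{thm}

\begin{proof}
Take $H$, $\rho$, $D$ and $D'$ from Proposition \ref{prop-group}. Like any
compactly generated abelian Lie group, $H$ is a finite product of groups
$H_i$, each a line, a circle or a cyclic group. The alternating bicharacter
$\rho$ is trivial on $H_i\times H_i$, because pairs lying in a common cyclic
subgroup are dense there. So the bicharacter
$\sigma(h,k)=\prod_{i<j}\rho(h_i,k_j)$ satisfies
$\sigma(h,k)\overline{\sigma(k,h)}=\rho(h,k)$.

The assignment $u_i\mapsto W_{d_i}$ identifies $\A(D,\rho)$ with
$C^*(D,\sigma)$, since it matches the ordered monomials in the $u_i$ with the
basis $\{W_d\}_{d\in D}$ up to phases. The same holds for $D'$, $\bar\rho$ and
$\bar\sigma$. By Lemma \ref{lem-duality},
\[
\A(\Gamma,L)\cong C^*(D,\sigma)\sim C^*(D',\bar\sigma)\cong\A(\Gamma,L').
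\qedhere
\]
\end{proof}

\section{Invariance of the quantization under $O(n,n|\Z)$}

\begin{thm}
\label{thm-main}
Let $\Gamma$ be a constant Dirac structure on $\T^n$ and let $g\in O(n,n|\Z)$.
For any transversals $M$ for $\Gamma$ and $M'$ for $g\Gamma$, the algebras
$\A_{\Gamma,M}$ and $\A_{g\Gamma,M'}$ are Morita equivalent. Thus the
quantization of $\Gamma$ is well defined (take $g=1$) and depends only on the
$O(n,n|\Z)$-orbit of $\Gamma$.
\end{thm}

\begin{proof}
Since $g$ preserves $\Lambda$ and $\langle\,,\rangle$, the space
$g^{-1}L_{M'}$ is a rational Dirac complement to $\Gamma$, and $g$ induces an
isomorphism $\A(\Gamma,g^{-1}L_{M'})\cong\A(g\Gamma,L_{M'})$. Proposition
\ref{prop-quant} and Theorem \ref{thm-complement} now give
\[
\A_{\Gamma,M}\cong\A(\Gamma,L_M)\sim\A(\Gamma,g^{-1}L_{M'})
\cong\A(g\Gamma,L_{M'})\cong\A_{g\Gamma,M'}.\qedhere
\]
\end{proof}

For Poisson structures we recover the $C^*$-algebraic statement conjectured in
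\cite{ri-sc} and proved in \cite{li}.

\begin{co}
Let $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
O(n,n|\Z)$, written in $n\times n$ blocks. If $c\Pi+d$ is invertible and
$g\cdot\Pi=(a\Pi+b)(c\Pi+d)^{-1}$, then $\A_\Pi\sim\A_{g\cdot\Pi}$.
\end{co}

\begin{proof}
We have $g\Gamma_\Pi=\Gamma_{g\cdot\Pi}$, and $\A_{\Gamma_\Pi,\T^n}=\A_\Pi$
for every $\Pi$.
\end{proof}

\section{Final remarks}

\begin{rk}
Suppose that $\Gamma=\Gamma_\Pi$ with $\Pi$ invertible, $L=\R^n$ and
$L'=\R^{n*}$. Then $\xi\mapsto(\xi,-\xi)$ identifies $\R^{n*}$ with $H$, and
we find $\rho=\e(-\Pi)$, $D=\Z^{n*}$ and $D'=\Pi^{-1}\Z^n$. This is the
familiar picture behind $\A_\Pi\sim\A_{\Pi^{-1}}$. For other pairs of
complements, $H$ may also have circle, infinite cyclic and finite factors.
Li's proof constructs such factors explicitly, whereas the quotient $G/N$
supplies them without our having to know what they are.
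\end{rk}

\begin{rk}
Tang and Weinstein ask in \cite[Remark 5.2]{ta-we} for a construction of the
equivalence which treats all elements of $O(n,n|\Z)$ alike. Formula
\eqref{eq-rho} does so, and it treats a change of transversal in the same way.
We have not studied how the resulting bimodules compose. We also make no claim
about the complete Morita equivalence of the smooth subalgebras, for which see
\cite{li}.
\end{rk}

\begin{rk}
The idea of varying an isotropic subobject has precedents. Elliott and Li
\cite{el-li} work with isotropic subspaces of $\R^{2n}$ and adapted bases of
$\Z^{2n}$ in their Morita classification of quantum tori. For abelian
varieties, Polishchuk \cite{po} generalizes the Fourier--Mukai transform by
comparing the derived categories attached to two Lagrangian subvarieties.
Theorem \ref{thm-complement} may be viewed as a $C^*$-algebraic analog of his
result.
\end{rk}

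\end{document}
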